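\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\RP{\mathbb{RP}^1}
\def\eps{\varepsilon}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Det}{Det}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{eje}[teo]{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{\bf The Cauchy problem for $C^1$ indefinite improper affine spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a $C^1$ saddle function which solves the Hessian $-1$ equation in the sense of distributions is generated locally by two plane curves, except at isolated branch points. For unbranched surfaces, we deduce necessary and sufficient conditions for existence and for local uniqueness in the affine Bj\"orling problem, with a $C^1$ curve, a continuous conormal and no restriction on characteristic points. We also determine the Cauchy data with strictly convex initial value which generate an entire solution, and decide when it is unique.
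\end{abstract}

\section{Introduction}

The equations $f_{xx}f_{yy}-f_{xy}^2=\pm1$, whose graphs are the improper affine spheres, say that the gradient of $f$ preserves area. This property makes sense for $C^1$ functions. So does the Bj\"orling problem, which prescribes a curve on the surface and the tangent planes along it.

For the sign $+1$, convex weak solutions are analytic, and the problem was solved for analytic data in \cite{ACG}. For the sign $-1$ there is no such regularity, as the functions $xy+g(x)$ with $g\in C^1$ show.

In the latter case, Mil\'an \cite[Theorems 3.1 and 3.3]{M} proved existence and uniqueness for analytic non-characteristic data. Mart\'{\i}nez and Mil\'an \cite{MM} extended this to regular non-characteristic data and showed that uniqueness can fail at characteristic directions. Bratkov \cite{Br} gave sufficient conditions for entire $C^3$ solutions of hyperbolic Monge-Amp\`ere equations. All these results concern classical solutions. Below $C^2$, there are $C^{1,1}$ solutions with branch points, see \cite{CK,K,SV}. A weak theory in the hodograph plane, under a partial convexity assumption, is developed in \cite{DV}. On the other hand, the $C^1$ distributional solutions are dense among the continuous functions \cite{LP}, so some geometric condition is needed.

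We take as solutions the $C^1$ functions whose gradient is a local homeomorphism which preserves area and reverses orientation, and we study the following problem:
\begin{quote}
Given a regular $C^1$ curve in $\R^3$ and a continuous conormal field along it, decide whether they belong to an indefinite improper affine sphere, and whether they determine it.
\end{quote}

The main difficulty is that no asymptotic parameters are available beforehand. After some preliminaries, we prove in Section 3 that the classical representation by two plane curves \cite{B,MM} nevertheless holds. It even holds, outside a discrete set, for every $C^1$ saddle distributional solution (Theorem \ref{rep}). This covers all solutions in $W^{2,2}$ or in $C^{1,\kappa}$, $\kappa>2/3$. It also shows that our solutions are exactly the local $C^1$ limits of classical ones.

Section 4 contains the answer to the above problem. Existence is equivalent to a condition on the chords of two plane curves built from the data (Theorem \ref{exi}), and there is an exact criterion for local uniqueness (Theorem \ref{uni}). Characteristic points are allowed. In particular, the surfaces of \cite{M,MM} with non-characteristic data are unique in our $C^1$ class.

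In Section 5 we apply this to the Cauchy problem and give examples which delimit the results. Finally, in Section 6, we obtain necessary and sufficient conditions for the existence and uniqueness of an entire solution (Theorem \ref{ent}). Functions which are not $C^1$ are not considered in this paper.

\section{Preliminaries}

We fix the affine normal $\xi=(0,0,1)$. A classical indefinite improper affine sphere is then locally the graph of a $C^2$ solution of
\begin{equation}\label{hes}
\det\nabla^2f=f_{xx}f_{yy}-f_{xy}^2=-1
\end{equation}
on an open set $\Omega\subset\R^2$, and its affine conormal is $N=(-\nabla f,1)$.

\begin{defi}
A function $f\in C^1(\Omega)$ is a \emph{generalized solution} of (\ref{hes}) if $\nabla f$ is a local homeomorphism which reverses orientation and locally preserves Lebesgue measure. It is a \emph{branched solution} if this holds outside a closed discrete subset of $\Omega$. A \emph{generalized improper affine sphere} is a map $\psi:\Sigma\to\R^3$ from a surface, whose horizontal projection is a local homeomorphism and which is locally the graph of a generalized solution.
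\end{defi}

A function $f$ is \emph{saddle} if $f-\ell$ has no strict local extremum, for any affine function $\ell$. For $f\in C^1$ we consider the distribution
\[
\Det\nabla^2f=(f_xf_y)_{xy}-\tfrac12(f_y^2)_{xx}-\tfrac12(f_x^2)_{yy}.
\]
It equals $\det\nabla^2f$ when $f\in W^{2,2}_{loc}$, it is continuous under $C^1$ convergence, and it does not change if an affine function is added to $f$.

Write $p=(x,y)$, $Jp=(-y,x)$ and $[v,w]=\langle Jv,w\rangle=\det(v,w)$. The maps
\begin{equation}\label{AB}
A=\tfrac12(p-J\nabla f),\qquad B=\tfrac12(p+J\nabla f)
\end{equation}
are, up to rotations, the two null components of the split-holomorphic curve of \cite{M}. They are equivariant under $SL(2,\R)$ and satisfy $A+B=p$ and $\nabla f=J(A-B)$. Where $f$ is twice differentiable,
\begin{equation}\label{det}
4\det dA=4\det dB=1+\det\nabla^2f.
\end{equation}
For Lipschitz gradients, the degeneracy of these maps is exploited in \cite{CK,K}.

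An \emph{arc} is a subset of $\R^2$ homeomorphic to a nondegenerate interval, and it is \emph{open} if the interval is open. For $E\subset\R^2$, let $\Dir E\subset\RP$ be the set of directions of the chords of $E$. We call two sets \emph{transversal} if they have no chord direction in common.

If an arc or a nondegenerate continuum $E$ omits a direction, we can take that direction as vertical. Then $E$ is the graph of a continuous function on an interval, and $\Dir E$ is the interval of its difference quotients. Since the slope of a chord is an average of the slopes of the chords of any subdivision, we have:
\begin{itemize}
\item[(P)] Let $E$ be a point or a compact arc with $\Dir E\subset\mathcal I$, where $\mathcal I\subsetneq\RP$ is nonempty and connected. Then $E$ can be prolonged, by two half-lines with arbitrary directions in $\mathcal I$, to an open arc $\Gamma$ with $\Dir\Gamma\subset\mathcal I$.
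\end{itemize}

\begin{lem}\label{hopf}
Two arcs $\Gamma_1,\Gamma_2$ are transversal if and only if the sum $(p_1,p_2)\mapsto p_1+p_2$ is injective on $\Gamma_1\times\Gamma_2$.
\end{lem}

\begin{proof}
Injectivity means that the arcs have no chord vector in common, so it follows from transversality. Conversely, assume injectivity, and suppose that compact subarcs $E_i\subset\Gamma_i$ have chords $t_ie$, with $t_i>0$ and $e\ne0$. The set $M_i=\{t>0: te\notin E_i-E_i\}$ is open. By Hopf's chord theorem \cite{H}, valid for every plane continuum, it is closed under addition. Hence $t_2/n\notin M_2$, and so $t_2/n\in M_1$, for all $n$. But an open additive subset of $(0,\infty)$ with infimum $0$ is all of $(0,\infty)$. This contradicts $t_1\notin M_1$.
\end{proof}

\begin{lem}\label{tra}
Let $\Gamma_1,\Gamma_2$ be transversal open arcs. Then $W=\Gamma_1+\Gamma_2$ is open and there is $f\in C^1(W)$, unique up to a constant, such that
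\[
A(p_1+p_2)=p_1,\qquad B(p_1+p_2)=p_2,\qquad p_i\in\Gamma_i.
\]
It is a generalized solution and a $C^1_{loc}$ limit of classical solutions. Moreover,
\begin{equation}\label{int}
f(p_1+p_2')-f(p_1+p_2)=\int_{p_2}^{p_2'}[p_1-w,dw],
\end{equation}
with a Stieltjes integral along $\Gamma_2$.
\end{lem}

We call $f$ the \emph{translation solution} of $\Gamma_1,\Gamma_2$. Its germ at $p_1+p_2$, up to a constant, and the germs of $\Gamma_i$ at $p_i$ determine each other.

\begin{proof}
By invariance of domain, the sum is a homeomorphism onto an open set. Suppose first that the arcs are regular $C^1$ curves with nowhere parallel tangents. Then the sum is a $C^1$ diffeomorphism, and we denote its inverse by $(A,B)$. The form
\[
\langle J(A-B),dp\rangle=[A-B,dA+dB]=d[A,B]+[A,dA]-[B,dB]
\]
is exact. Its primitive $f$ is $C^2$, satisfies (\ref{int}), and solves (\ref{hes}) by (\ref{det}).

In general, take the coordinate axes parallel to a chord of each arc. Then $\Gamma_1=\{(u,\chi_1(u))\}$ and $\Gamma_2=\{(\chi_2(v),v)\}$, with $\chi_i$ continuous. Replace $\chi_i$ by its mean over intervals of length $2\eps$. The new arcs are $C^1$, and their tangent directions, hence also their chord directions, lie in $\Dir\Gamma_i$. So they define classical solutions $f_\eps$.

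The sum maps are embeddings and converge locally uniformly to an embedding, so their inverses converge locally uniformly on $W$. Thus, after adding constants, $f_\eps$ converges in $C^1_{loc}(W)$ to the required $f$. Formula (\ref{int}) passes to the limit after an integration by parts. By transversality, $\nabla f=J(A-B)$ and $\nabla f_\eps$ are injective. Hence $\nabla f$ reverses orientation, as the $\nabla f_\eps$ do. Finally, for $V\Subset W$ open, $\zeta\in C_c(\nabla f(V))$ and $\eps$ small, $\int\zeta=\int_V\zeta(\nabla f_\eps)\to\int_V\zeta(\nabla f)$. So $\nabla f$ preserves area.
\end{proof}

\begin{remark}\label{reg}
For $k=1,2,\dots,\infty,\omega$, a translation solution is $C^{k+1}$ if and only if its arcs are regular $C^k$ curves with nowhere parallel tangents. The inverse function theorem gives one implication. For the other, $dA$ and $dB$ have rank one, $dA+dB$ is the identity, and the level sets of $A$ and $B$ are translates of $\Gamma_2$ and $\Gamma_1$.
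\end{remark}

\section{The representation of $C^1$ solutions}

Now we prove that, locally, there are no other generalized solutions. We denote by $\deg(F,V,q)$ the Brouwer degree of $F$ on the open set $V$ at a point $q\notin F(\partial V)$.

\begin{teo}\label{rep}
For $f\in C^1(\Omega)$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $f$ is a branched solution.
\item[(b)] $f$ is saddle and $\Det\nabla^2f=-1$.
\item[(c)] All the degrees of $A$ and of $B$ on open sets $V\Subset\Omega$ vanish.
\item[(d)] Outside a closed discrete subset of $\Omega$, $f$ is locally a translation solution.
\end{enumerate}
In this case, if $f$ is not a translation solution near $p_0$, then $p_0$ is an isolated zero of $\nabla f-\nabla f(p_0)$ of index at most $-2$. In particular, the generalized solutions are exactly the functions which are translation solutions near every point.
\end{teo}

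We need two lemmas. The first is a degree formula, known for $C^{1,\kappa}$ functions with $\kappa>2/3$, see \cite{CDS,LP}. We replace the H\"older condition by the saddle condition. The idea of finding a better saddle surface in a thin neighborhood of a given one goes back to Shefel' \cite{Sh}. Here we carry it out with an obstacle problem and the standard bounded penalization.

\begin{lem}\label{deg}
Let $f\in C^1(\Omega)$ be saddle. Then $\mu=-\Det\nabla^2f$ is a nonnegative Radon measure. If $\tau\in\R$, $G_\tau=\nabla f+\tau Jp$, $V\Subset\Omega$ is open and $\zeta\in C_c(\R^2\setminus G_\tau(\partial V))$, then
\begin{equation}\label{for}
\int_{\R^2}\zeta(q)\deg(G_\tau,V,q)\,dq=\int_V\zeta(G_\tau)\,(\tau^2dp-d\mu).
\end{equation}
\end{lem}

\begin{proof}
Take a smooth open set $D$ with $V\Subset D\Subset\Omega$. It suffices to find $g_\eps\in W^{2,4}_{loc}(D)$ such that
\begin{equation}\label{app}
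\det\nabla^2g_\eps\le0\ \text{ a.e.},\qquad g_\eps\to f\ \text{ in }C^1_{loc}(D).
\end{equation}
Indeed, the nonnegative functions $-\det\nabla^2g_\eps$ then converge to $\mu$ as distributions, hence as Radon measures. The usual degree formula gives (\ref{for}) for $g_\eps$, since $\det(\nabla^2g_\eps+\tau J)=\det\nabla^2g_\eps+\tau^2$. The functions $\zeta(\nabla g_\eps+\tau Jp)$ converge uniformly on $V$, with supports in a fixed compact subset, so we can pass to the limit.

\emph{The obstacles.} Let $|\nabla f|\le L$ on the closed $2\rho$-neighborhood of $D$, contained in $\Omega$. Put $c=1+L^2/2$ and, for $2L\eps<\rho$,
\[
\varphi_-(p)=\max_{|k|\le\rho}\Big(f(p+k)-\frac{|k|^2}{2\eps}\Big)-c\eps,\qquad
\varphi_+(p)=\min_{|k|\le\rho}\Big(f(p+k)+\frac{|k|^2}{2\eps}\Big)+c\eps.
\]
The extremal vectors satisfy $|k|\le2L\eps$. The function $\varphi_-$ is semiconvex, $\varphi_+$ is semiconcave, and
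\[
f-c\eps\le\varphi_-<f<\varphi_+\le f+c\eps,\qquad \Delta\varphi_-\ge-2/\eps,\qquad\Delta\varphi_+\le2/\eps.
\]
Let $\theta(t)=\min(1,\max(t,0))$ and $\delta>0$. Minimizing a convex functional, we solve
\[
\Delta g=\frac2\eps\Big(\theta\Big(\frac{g-\varphi_+}\delta\Big)-\theta\Big(\frac{\varphi_--g}\delta\Big)\Big),\qquad g-f\in H^1_0(D).
\]
The function $\varphi_--\delta-g$ is subharmonic where it is positive, and it is negative on $\partial D$. So $g\ge\varphi_--\delta$, and likewise $g\le\varphi_++\delta$. Since $|\Delta g|\le2/\eps$, the difference between $g$ and the harmonic extension of $f|_{\partial D}$ is bounded in $W^{2,4}(D)$, independently of $\delta$. Letting $\delta\to0$ along a sequence, we obtain $g=g_\eps\in W^{2,4}_{loc}(D)$ with $g-f\in H^1_0(D)$, $|\Delta g|\le 2/\eps$ and
\begin{equation}\label{obs}
\varphi_-\le g\le\varphi_+,\qquad\Delta g\ge0\ \text{ on }\{g>\varphi_-\},\qquad\Delta g\le0\ \text{ on }\{g<\varphi_+\}.
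\end{equation}

\emph{The sign of the determinant.} Suppose that $g(p)=\varphi_-(p)$ and let $k$ be extremal at $p$. Then $f(\cdot+k)$, plus a constant, touches $g$ from below at $p$. Therefore
\begin{equation}\label{con}
\nabla g(p)=\nabla f(p+k),\qquad|k|\le2L\eps,
\end{equation}
and no function $g-\ell$ has a strict local maximum at $p$, because $f$ is saddle. The symmetric statements hold where $g=\varphi_+$. Now $\nabla g\in W^{1,4}_{loc}$ is differentiable almost everywhere. By (\ref{obs}), almost every point where $\nabla^2g$ is negative definite lies in $\{g=\varphi_-\}$, which we have just seen to be impossible. The positive definite case is analogous, so $\det\nabla^2g\le0$ a.e.

\emph{Convergence.} Clearly $g_\eps\to f$ uniformly. By (\ref{obs}), $(g-f)\Delta g\ge0$, whence
\[
\int_D|\nabla(g-f)|^2\le-\int_D\langle\nabla f,\nabla(g-f)\rangle.
\]
So $g_\eps-f$ is bounded in $H^1_0(D)$ and tends weakly to zero. By the same inequality it tends strongly to zero.

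Given $p_0\in D$ and $\eta>0$, choose a disc $D_{2r}\subset D$ centered at $p_0$ on which $|\nabla f-\nabla f(p_0)|<\eta$. For a unit vector $e$ and $2L\eps<r$, consider on $D_r$ the continuous function
\[
w=\max(\partial_eg-\partial_ef(p_0)-\eta,\,0)\le|\nabla(g-f)|.
\]
It vanishes at the contact points, by (\ref{con}), and $g$ is harmonic elsewhere. So $w$ is subharmonic, and the mean value inequality gives $w\to0$ on $D_{r/2}$, uniformly in the point and in $e$. Hence $\limsup_{\eps\to0}\sup_{D_{r/2}}|\nabla(g_\eps-f)|\le2\eta$. A finite covering argument gives (\ref{app}).
\end{proof}

Recall that a \emph{dendrite} is a locally connected metric continuum without simple closed curves. The next lemma is a topological relative of the factorization theorems in \cite{Z}.

\begin{lem}\label{den}
Let $D$ be a closed square and $F:D\to\R^2$ a continuous map whose degrees on open sets $V\Subset\operatorname{int}D$ all vanish. Then the space $T$ of connected components of the fibers of $F$ is a dendrite.
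\end{lem}

\begin{proof}
By the monotone-light factorization \cite{N}, $T$ is a locally connected metric continuum, and preimages of continua under the projection $\pi:D\to T$ are continua.

Consider a square grid of mesh $\eps$. Let $Q$ be an open cell, with center $q$, and let $M\subset F^{-1}(Q)$ be a compact polygonal surface which is a neighborhood of $F^{-1}(q)$ in $D$. We choose $M$ so that $M\cap\partial D$ has no isolated points. For each component $M'$ of $M$, the restriction of $F$ to the frontier $\operatorname{Fr}M'$ of $M'$ in $D$ extends to a map $M'\to Q\setminus\{q\}$. Indeed, the only obstruction lies in $H^2(M',\operatorname{Fr}M')$. This group is zero if $M'$ meets $\partial D$, and otherwise the obstruction is $\deg(F,\operatorname{int}M',q)=0$.

Make these replacements in every cell, project radially from the centers, and take a simplicial approximation. We obtain a simplicial map $F_\eps$ from $D$ to the grid lines with $|F_\eps-F|\le3\eps$. The space $T_\eps$ of components of its fibers is a finite graph. As a monotone image of $D$ it is unicoherent, so it is a tree.

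Suppose that $T$ contains a simple closed curve. Divide it into three closed arcs which meet pairwise and have no common point, and let $K_1,K_2,K_3\subset D$ be their preimages. The images of the $K_i$ in the tree $T_\eps$ are connected and meet pairwise, so they have a common point. Thus $F_\eps$ is constant on a continuum which meets every $K_i$. Taking a Hausdorff limit as $\eps\to0$, we find such a continuum for $F$. Its image under $\pi$ is a point common to the three arcs, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
(d)$\Rightarrow$(a) is contained in Lemma \ref{tra}.

(a)$\Rightarrow$(b). Let $S$ be the exceptional set. If $f-\ell$ has a strict local extremum, then $f-\ell'$ has a local extremum for all $\ell'$ close to $\ell$, and we can take $\nabla\ell'$ outside the countable set $\nabla f(S)$. This extremum is an isolated zero of $\nabla(f-\ell')$ of index $-1$. But an isolated critical point of a $C^1$ function in the plane which is a local extremum has index $+1$, see \cite{Am}. So $f$ is saddle.

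On a small disc $V\Subset\Omega\setminus S$, formula (\ref{for}) with $\tau=0$ and the preservation of area give $\int_V\zeta(\nabla f)\,d\mu=\int\zeta=\int_V\zeta(\nabla f)\,dp$ for all $\zeta\in C_c(\nabla f(V))$. Hence $\mu=dp$ outside $S$. Testing with a cut-off function on a disc $D_r$ centered at $p_0\in S$, we get
\[
\mu(\{p_0\})\le Cr^{-2}\int_{D_r}|\nabla f-\nabla f(p_0)|^2\longrightarrow0.
\]
So $\mu=dp$ on $\Omega$.

(b)$\Rightarrow$(c). Use (\ref{for}) with $\tau=\pm1$, noting that $G_1=2JA$ and $G_{-1}=-2JB$.

(c)$\Rightarrow$(d). Let $D\subset\Omega$ be a closed square centered at $p_0$. By Lemma \ref{den}, $A=\bar A\circ\pi_A$ and $B=\bar B\circ\pi_B$ on $D$, with projections $\pi_A,\pi_B$ onto dendrites $T_A,T_B$. Since $A+B=p$, the map
\[
\iota=(\pi_A,\pi_B):D\longrightarrow X=T_A\times T_B
\]
is an embedding.

\emph{Reduction to finite trees.} We argue as in the study of topological flats in \cite{KL}. A dendrite is a compact absolute retract of dimension at most one, and it admits retractions onto finite subtrees which are uniformly close to the identity \cite{Bo,N}. So $X$ is a compact absolute retract, hence contractible, and $\dim X\le2$. Every map from a closed subset of $X$ to $\mathbb S^2$ therefore extends to $X$ \cite[Theorem VI.4]{HW}, and is null-homotopic.

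Let $D'$ be a smaller open square centered at $p_0$. Close maps into $X$ are joined by small homotopies. So there is a retraction $r$ of $X$ onto a product $X'$ of finite subtrees such that $\iota|_{\partial D}$ and $r\iota|_{\partial D}$ are joined by a homotopy $H$ which avoids $\iota(\overline{D'})$. The maps $\iota$, $H$ and $r\iota$ form a map $\Theta:\mathbb S^2\to X$.

Suppose that $\iota(p)\notin X'$ for some $p\in D'$. For a small closed disc $E$ around $p$, the set $\iota(E)$ misses the images of $H$ and $r\iota$. Collapsing the complement of $\iota(\operatorname{int}E)$, we get a map $\Theta(\mathbb S^2)\to E/\partial E\cong\mathbb S^2$ whose composition with $\Theta$ has degree $\pm1$. This map is not null-homotopic, a contradiction. Thus $\iota(D')\subset X'$.

\emph{The local picture.} Let $O\subset X'$ be a product of open stars around the two coordinates of $\iota(p_0)$, so small that it misses $\iota(D\setminus D')$. The set $Y=O\cap\iota(D)$ is closed in $O$ and homeomorphic to an open subset of the plane. By invariance of domain, each open quadrant of $O$, that is, each product of two open edges, is contained in $Y$ or disjoint from it. The rest of $O$ is one-dimensional and contains no open piece of $Y$. So $Y$ is the closure in $O$ of a union of quadrants, that is, the open cone over a simple bipartite graph. Since $Y$ is a surface, this graph is a cycle, of length $2m\ge4$.

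Hence every point of $Y$ other than $\iota(p_0)$ has a neighborhood in $Y$ which is the product of an open interval in $T_A$ and one in $T_B$. If $m=2$, so does $\iota(p_0)$. On such a product $\bar A+\bar B=\iota^{-1}$ is injective. After shrinking, $\bar A$ and $\bar B$ map the factors homeomorphically onto open arcs, which are transversal by Lemma \ref{hopf}. There $f$ is their translation solution, and (d) follows.

\emph{The index.} It remains to show that the index at $p_0$ is $1-m$; compare \cite{SV} for $C^{1,1}$ surfaces. We may assume $p_0=0$ and $\nabla f(0)=0$. The $2m$ edges of $Y$ give arcs $c_k:[0,1]\to\R^2$ with $c_k(0)=0$, in cyclic order, the odd ones coming from $T_A$. On the $k$-th quadrant,
\begin{equation}\label{qua}
p=c_k(u)+c_{k+1}(v),\qquad A-B=(-1)^{k+1}\big(c_k(u)-c_{k+1}(v)\big).
\end{equation}
Since $\iota^{-1}$ embeds $Y$ in the plane, we can choose the cyclic order so that all the maps $(u,v)\mapsto p$ preserve orientation. Consecutive arcs are transversal by Lemma \ref{hopf}, so each $c_k$ is a graph.

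Put $w_k=c_k(1)$ and deform $c_k$ through $(1-t)c_k(u)+tuw_k$, $0\le t\le1$. These are arcs with chord directions in $\Dir c_k$. So, during the deformation, both maps in (\ref{qua}) remain injective on each quadrant and vanish only at $u=v=0$. It follows that the angle $\theta_k$ from $w_k$ to $w_{k+1}$ lies in $(0,\pi)$ and that $\sum\theta_k=2\pi$. For $t=1$, the second map turns through the angle $\theta_k-\pi$ along the segment $u+v=1$. Thus $\nabla f=J(A-B)$ has an isolated zero of index $1-m$.
\end{proof}

\begin{cor}\label{cla}
\begin{enumerate}
\item[(i)] If $f\in W^{2,2}_{loc}$ solves (\ref{hes}) a.e., or if $f\in C^{1,\kappa}_{loc}$ with $\kappa>2/3$ and $\Det\nabla^2f=-1$, then $f$ is a branched solution.
\item[(ii)] A function is a generalized solution if and only if it is locally a $C^1$ limit of classical solutions.
\end{enumerate}
\end{cor}

\begin{proof}
(i) A planar $W^{1,2}$ map with a.e.\ positive Jacobian is continuous \cite{VG}. Applying this to $(f_y,f_x)$, we have $f\in C^1$ also in the first case. For the mollifications $f_\eps$, $A_\eps$, for $\zeta\in C_c^\infty(\R^2\setminus A(\partial V))$ and for small $\eps$,
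\[
4\int\zeta(q)\deg(A,V,q)\,dq=\int_V\zeta(A_\eps)(1+\det\nabla^2f_\eps).
\]
In the first case the integrand tends to zero in $L^1$. In the second we follow \cite{CDS,LP}. The function $1+\det\nabla^2f_\eps$ is a linear combination of second derivatives of $R_\eps=\nabla f_\eps\otimes\nabla f_\eps-(\nabla f\otimes\nabla f)_\eps$, and $|\nabla R_\eps|\le C\eps^{2\kappa-1}$, $|dA_\eps|\le C\eps^{\kappa-1}$. One integration by parts shows that the integral is $O(\eps^{3\kappa-2})$. The same applies to $B$, so (c) holds.

(ii) One implication follows from Theorem \ref{rep} and Lemma \ref{tra}. Conversely, let classical solutions $f_n$ converge to $f$ in $C^1$ near $p_0$. Condition (c) passes to the limit. So there are open discs $D$ around $p_0$ and $Q$ around $\nabla f(p_0)$ with $\overline Q\cap\nabla f(\partial D)=\emptyset$. For large $n$, the map $\nabla f_n:D\cap(\nabla f_n)^{-1}(Q)\to Q$ is a proper local homeomorphism. It is therefore injective on each component, and hence on a fixed disc around $p_0$. So the index at $p_0$ is $-1$, and Theorem \ref{rep} applies.
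\end{proof}

\begin{remark}
The saddle condition cannot be removed from (b). By \cite{LP}, the $C^{1,\kappa}$ solutions of $\Det\nabla^2f=-1$ on a disc are uniformly dense in the continuous functions when $\kappa<1/7$. Those close to $|p|^2$ are not saddle.
\end{remark}

\section{The affine Bj\"orling problem}

We say that a regular $C^1$ curve $\alpha=(\gamma,z):I\to\R^2\times\R$ and a continuous field $U=(-q,1):I\to\R^3$ form an \emph{admissible pair} if $\langle\alpha',U\rangle=0$, that is, $z'=\langle q,\gamma'\rangle$. Note that $\gamma'$ does not vanish. A \emph{solution} for this pair is a generalized improper affine sphere $\psi:\Sigma\to\R^3$ together with a path $\beta:I\to\Sigma$ such that $\psi\circ\beta=\alpha$ and $N\circ\beta=U$.

In view of (\ref{AB}), we define the \emph{generators} of the pair by
\[
A_0=\tfrac12(\gamma-Jq),\qquad B_0=\tfrac12(\gamma+Jq).
\]
If $A_0(K)\subset\Gamma_1$ and $B_0(K)\subset\Gamma_2$ for an interval $K$ and transversal open arcs $\Gamma_i$, then their translation solution has $\nabla f\circ\gamma=q$ on $K$. For a suitable additive constant, it also has $f\circ\gamma=z$. Conversely, by Theorem \ref{rep}, every solution is of this form near each point $\beta(s)$.

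\begin{teo}\label{exi}
Let $\{\alpha,U\}$ be an admissible pair on a compact interval $I$.
\begin{enumerate}
\item[(i)] Suppose that neither generator is constant. A solution exists if and only if there is $\delta>0$ such that $A_0(K)$ and $B_0(K')$ are transversal whenever $K,K'\subset I$ are intersecting compact intervals and both images have diameter less than $\delta$.
\item[(ii)] If one generator is constant, a solution exists if and only if $\Dir\gamma(I)\neq\RP$.
\end{enumerate}
\end{teo}

\begin{proof}
Assume that there is a solution, and let $\Gamma_1(s),\Gamma_2(s)$ be its arcs near $\beta(s)$. If $A_0$ is constant on an interval $K$, then the germ of $\Gamma_1(s)$ at $A_0(s)$ is locally constant, hence constant, for $s\in K$. Consequently, for each $s\in K$, the generator $A_0$ maps a neighborhood of $K$ into $\Gamma_1(s)$. The same holds for $B_0$.

Suppose that intervals $K_n,K_n'$ violate the condition in (i) for $\delta=1/n$. A subsequence converges to compact intervals $K,K'$, possibly points, which have a common point $s$. Moreover $A_0$ is constant on $K$ and $B_0$ is constant on $K'$. Then $A_0(K_n)\subset\Gamma_1(s)$ and $B_0(K_n')\subset\Gamma_2(s)$ for large $n$, a contradiction.

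In (ii), let $A_0$ be constant. Cover $\beta(I)$ by finitely many translation solutions and take a chord direction $d$ of a subarc common to their first arcs. The projection of $\gamma$ along $d$ is locally injective, hence strictly monotone. So $d\notin\Dir\gamma(I)$. Conversely, given such a $d$, take as $\Gamma_1$ the line through $A_0$ with direction $d$, and as $\Gamma_2$ a prolongation of $B_0(I)$ which omits $d$.

It remains to prove existence in (i). Divide $I$ into consecutive compact intervals $L_0,\dots,L_n$, $n\ge1$, with $0<\operatorname{diam}A_0(L_i)<\delta/2$, and put $K_i=L_{i-1}\cup L_i$. Define $K_j'$ in the same way with $B_0$. Each $K_i$ meets some $K_j'$, so $A_0(K_i)$ omits a direction and is an arc. By (P), we prolong it to an open arc $\Gamma_1^i$ with the same chord directions.

For $0<i<n$, choose $s_i$ in the interior of $L_i$ such that $A_0(s_i)$ is an interior point of the arc $A_0(L_i)$. Let $s_0,s_n$ be the ends of $I$. The arcs $\Gamma_1^i$ and $\Gamma_1^{i+1}$ both contain $A_0(L_i)$, so they have the same germ at $A_0(s_i)$. Define $\Gamma_2^j$ and $s_j'$ similarly.

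For $s\in[s_{i-1},s_i]\cap[s_{j-1}',s_j']$, the arcs $\Gamma_1^i$ and $\Gamma_2^j$ are transversal. Let $f_s$ be the germ at $\gamma(s)$ of their translation solution with value $z(s)$. It is well defined also at the division points, and a representative of $f_s$ represents $f_{s'}$ for all $s'$ near $s$. Extend $\gamma$ slightly beyond $I$ and put $\pi(s,t)=\gamma(s)+t\nu(s)$, with $\nu$ smooth and nowhere parallel to $\gamma'$. By compactness, the germs $f_s\circ\pi$ define a function on a neighborhood $\Sigma$ of $I\times\{0\}$ on which $\pi$ is a local diffeomorphism. Together with $\pi$, this function gives $\psi$.
\end{proof}

Next, let $s_0$ be an interior point of $I$, and let $K$ denote compact intervals with $s_0$ in their interior. If $A_0(K)$ and $B_0(K)$ are transversal and $K$ is small, each of them is a point or an arc which omits a direction. Indeed, if one is a point, the other is a translate of $\gamma(K)$. We say that $A_0$ is \emph{rigid} at $s_0$ if one of the following holds:
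\begin{enumerate}
\item[(R1)] for all small $K$, $A_0(K)$ is an arc and $A_0(s_0)$ is not one of its ends;
\item[(R2)] for all small $K$, $B_0(K)$ omits exactly one direction.
\end{enumerate}
Rigidity of $B_0$ is defined symmetrically.

\begin{teo}\label{uni}
An admissible pair has a solution near $s_0$ if and only if $A_0(K)$ and $B_0(K)$ are transversal for some $K$. In that case, the germ of the solution at $\gamma(s_0)$ is unique if both generators are rigid at $s_0$. Otherwise there are infinitely many germs.
\end{teo}

\begin{proof}
Necessity follows from Theorem \ref{rep}. Conversely, take $K$ small and assume, by symmetry, that $B_0(K)$ is an arc. Apply (P) to $B_0(K)$ with $\mathcal I_2=\Dir B_0(K)$, and to $A_0(K)$ with $\mathcal I_1=\RP\setminus\mathcal I_2$. We obtain transversal open arcs, and so a solution.

Let $\Gamma_1,\Gamma_2$ be the arcs of any solution. Under (R1), the germ of $\Gamma_1$ at $A_0(s_0)$ is that of $A_0(K)$. Under (R2), it is that of the line with the omitted direction. So two rigid generators determine the germ of the solution.

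Suppose now that $A_0$ is not rigid, and take $K$ small. If $B_0(K)$ is a point, then $A_0(K)$ is a short regular $C^1$ arc and $B_0$ is not rigid either. Exchanging the generators in that case, we may assume that $B_0(K)$ is an arc. In the above construction, $\mathcal I_1$ is then a nondegenerate interval, and a half-line is attached at $A_0(s_0)$ with an arbitrary direction in $\mathcal I_1$. This gives infinitely many germs of $\Gamma_1$, and hence of solutions.
\end{proof}

When $U$ is differentiable, the function $\lambda=-\langle\alpha',U'\rangle$ of \cite{M} satisfies $\lambda=2[A_0',B_0']$. Thus we recover the non-characteristic theorems of \cite{M,MM}, with uniqueness in a larger class.

\begin{cor}\label{non}
Let $I$ be open. Suppose that every point has a neighborhood on which $A_0$ and $B_0$ are injective with transversal images. Then there is a solution, unique near the curve, given near the diagonal of $I\times I$ by
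\begin{equation}\label{psi}
\psi(u,v)=\Big(A_0(u)+B_0(v),\ z(u)+\int_u^v[A_0(u)-B_0(t),dB_0(t)]\Big).
\end{equation}
Any branched solution with the same data agrees with it near $\gamma(s)$, for all $s$ outside a closed discrete subset of $I$. The hypothesis holds if $\alpha,U\in C^k$, $k=1,\dots,\infty,\omega$, and $\lambda$ has no zeros. In that case the solution is locally a $C^{k+1}$ graph.
\end{cor}

\begin{proof}
Injective generators satisfy (R1), and (\ref{psi}) is (\ref{int}). As $\gamma$ is locally injective, it passes through branch points only for a closed discrete set of parameters. If $[A_0',B_0']\ne0$, the two generators have nonparallel chords and tangents on short intervals, and Remark \ref{reg} applies.
\end{proof}

\section{Some consequences}

Consider the Cauchy problem
\begin{equation}\label{cau}
f_{xx}f_{yy}-f_{xy}^2=-1,\qquad f(x,0)=a(x),\qquad f_y(x,0)=b(x),
\end{equation}
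with $a\in C^1(I)$ and $b\in C^0(I)$ on an open interval. Its generators are
\begin{equation}\label{gen}
A_0(s)=\tfrac12\big(s+b(s),-a'(s)\big),\qquad B_0(s)=\tfrac12\big(s-b(s),a'(s)\big).
\end{equation}
Theorems \ref{exi} and \ref{uni} apply to all such data. In \cite[Theorem 3.3]{M} the data are analytic and $a''>0$. If $a$ is only strictly convex, transversality takes the following form:
\begin{itemize}
\item[(M)] For some $c\in\R$, both functions $s\pm(b(s)-ca'(s))$ are nondecreasing, and at least one is strictly increasing.
\end{itemize}

\begin{teo}\label{loc}
Let $a$ be strictly convex. Then (\ref{cau}) has a generalized solution near $I\times\{0\}$ if and only if every point of $I$ has a neighborhood on which (M) holds. The solution is unique near $I\times\{0\}$, and it is given by
\begin{align*}
x&=\tfrac12\big(u+v+b(u)-b(v)\big),\qquad y=\tfrac12\big(a'(v)-a'(u)\big),\\
f&=\tfrac12\big(a(u)+a(v)\big)-\tfrac14(v-u)\big(a'(v)-a'(u)\big)\\
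&\qquad-\tfrac14\big(a'(u)+a'(v)\big)\big(b(v)-b(u)\big)+\tfrac12\int_u^vb\,da'.
\end{align*}
\end{teo}

\begin{proof}
For $s<t$ in an interval $K$, the inverse slopes of the chords of $A_0$ and $B_0$ are
\[
\frac{-(t-s)-(b(t)-b(s))}{a'(t)-a'(s)}<\frac{(t-s)-(b(t)-b(s))}{a'(t)-a'(s)}.
\]
Each side ranges over an interval. These intervals are disjoint if and only if some number $-c$ lies weakly between them and does not belong to both. So $A_0(K)$ and $B_0(K)$ are transversal exactly when (M) holds on $K$. The generators are injective, and we conclude by Theorem \ref{uni} and Corollary \ref{non}, integrating by parts in (\ref{psi}).
\end{proof}

\begin{eje}
The following analytic data are characteristic at the origin, and they behave there in four different ways.
\begin{enumerate}
\item For $a=s^4$, $b=s+s^2$, condition (M) fails. There is no generalized solution.
\item For $a=s^4$, $b=0$, there is a unique generalized solution. It is not $C^2$, since $f_{xx}$ and $f_{xy}$ would both vanish at the origin.
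\item For $a=s^4$, $b=s$, the only solution is $xy+x^4$.
\item For $a=s^3$, $b=s$, the function $xy+x^3$ is one of infinitely many solutions, since $B_0=(0,3s^2/2)$ is not rigid.
\end{enumerate}
\end{eje}

\begin{eje}
The discrete set in Corollary \ref{non} cannot be omitted, even for analytic data and $C^{1,1}$ solutions. We use the known piecewise quadratic saddles, see \cite{K,SV}. Let $w_1,\dots,w_6$ be the unit vectors with arguments $0,\frac\pi2,\frac{2\pi}3,\frac{5\pi}6,\pi,\frac{3\pi}2$, let $w_7=w_1$, and put
\[
f(uw_k+vw_{k+1})=(-1)^{k+1}uv\,[w_k,w_{k+1}],\qquad u,v\ge0.
\]
In each sector, $A$ and $B$ are the components of $p$ along the odd and the even vector. So $f$ is a $C^{1,1}$ branched solution. It equals $xy$ outside the second quadrant, and therefore has the same data as $xy$ on the non-characteristic line $y=x$. But it differs from $xy$ in every neighborhood of the origin.
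\end{eje}

\section{Entire solutions}

On the whole plane, the representation of Section 3 is global.

\begin{teo}\label{glo}
Every generalized solution on $\R^2$ is the translation solution of two transversal open arcs with $\Gamma_1+\Gamma_2=\R^2$.
\end{teo}

\begin{proof}
Call a path \emph{horizontal} if $B$ is constant on it, and \emph{vertical} if $A$ is. Let $\sigma,\tau:[0,1]\to\R^2$ be a horizontal and a vertical path starting at $p$, and put
\[
\Pi(u,v)=\sigma(u)+\tau(v)-p=A(\sigma(u))+B(\tau(v)).
\]
We claim that
\begin{equation}\label{par}
A(\Pi(u,v))=A(\sigma(u)),\qquad B(\Pi(u,v))=B(\tau(v)).
\end{equation}
This is clear when $uv=0$. Divide $[0,1]^2$ into squares, each mapped by $\Pi$ into an open set where $f$ is a translation solution. If (\ref{par}) holds on the lower and left sides of one of them, then $A(\sigma(u))$ and $B(\tau(v))$ lie on the two corresponding arcs. So (\ref{par}) holds on that square, and the claim follows by induction.

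Let $\Gamma_1$ be the set of values of $A$ on horizontal paths from the origin, and $\Gamma_2$ the set of values of $B$ on vertical ones. By (\ref{par}), $(A,B)(p_1+p_2)=(p_1,p_2)$ for $p_i\in\Gamma_i$, and a vertical path joins $p_1+p_2$ to $p_1+B(0)$. Again by (\ref{par}), any horizontal path from $p_1+p_2$ translates to a horizontal path from $p_1+B(0)$ with the same values of $A$. These values lie in $\Gamma_1$, so the path stays in $\Gamma_1+\Gamma_2$. The same is true of vertical paths.

Any two points of the plane are joined by finitely many horizontal and vertical paths. Hence $\Gamma_1+\Gamma_2=\R^2$, and $(A,B):\R^2\to\Gamma_1\times\Gamma_2$ is a homeomorphism. In particular $A$ and $B$ are open maps onto $\Gamma_1$ and $\Gamma_2$. By the local representation, these sets are one-dimensional manifolds. They are connected and simply connected, so they are open arcs. They are transversal by Lemma \ref{hopf}.
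\end{proof}

We are thus led to the image of the sum of two monotone curves. For smooth regular curves, such images are studied in \cite{AU} in connection with flat Chebyshev metrics.

\begin{teo}\label{ent}
Let $a\in C^1(\R)$ be strictly convex and $b\in C^0(\R)$. Then (\ref{cau}) has a generalized solution on $\R^2$ if and only if
\begin{enumerate}
\item[(i)] condition (M) holds on $\R$, and
\item[(ii)] $a'$ is unbounded, or one of the functions $s\pm b(s)$ is bounded.
\end{enumerate}
This solution is unique if both functions $|a'(s)|+|s\pm b(s)|$ tend to infinity as $|s|\to\infty$. Otherwise there are infinitely many.
\end{teo}

\begin{proof}
An entire solution has $A_0(\R)\subset\Gamma_1$ and $B_0(\R)\subset\Gamma_2$, with the arcs of Theorem \ref{glo}. So (i) is necessary, and we assume it from now on. Replacing $f$ by $f(x-cy,y)$ changes $b$ into $b-ca'$ and preserves all the conditions in the statement. Hence we may take $c=0$.

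Suppose that there is an entire solution and that (ii) fails. Orient $\Gamma_1$ and $\Gamma_2$ by the parameter $s$. By (\ref{gen}), the chords of $A_0$ take all small negative slopes, and those of $B_0$ all small positive slopes. So, for all small $m>0$, the function $y-mx$ is injective on $\Gamma_1$. It is therefore decreasing on $\Gamma_1$, as it is along $A_0$. Letting $m\to0$, we see that $y$ is nonincreasing on $\Gamma_1$. Similarly, it is nondecreasing on $\Gamma_2$.

Now $y$ is bounded on the generators, but not bounded above on $\Gamma_1+\Gamma_2$. So $\Gamma_1$ continues beyond the end $s=-\infty$ of $A_0$, or $\Gamma_2$ continues beyond the end $s=+\infty$ of $B_0$. Thus $s+b$ is bounded at $-\infty$, or $s-b$ is bounded at $+\infty$. As $y$ is not bounded below either, $s+b$ is bounded at $+\infty$, or $s-b$ is bounded at $-\infty$. The two functions cannot be bounded at the same end, because their sum is $2s$. So one of them is bounded on $\R$, a contradiction.

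Conversely, assume (ii). With the parameter $t=a'(s)/2$, which ranges over an open interval $I_0$, the generators are $(X_1(t),-t)$ and $(X_2(t),t)$. The functions $X_i$ are continuous and nondecreasing, one of them is strictly increasing, and $X_1+X_2=s$. Whenever $X_i$ has a finite limit at a finite end of $I_0$, continue it affinely beyond that end, with any positive slope. Then $X_i$ is defined on an open interval $I_i\supset I_0$ and is unbounded at each finite end of $I_i$. The resulting arcs $\Gamma_1,\Gamma_2$ are transversal.

The points of $\Gamma_1+\Gamma_2$ at height $y$ have abscissas
\[
x(t)=X_1(t)+X_2(t+y),\qquad t\in I_1\cap(I_2-y).
\]
This interval is nonempty, since by (ii) either $I_0$ contains a half-line or some $I_i$ is $\R$. If its right end is finite, one summand tends to $+\infty$ there. If it is infinite, the same happens, because $X_1+X_2$ is unbounded above on $I_0$. The other summand is nondecreasing, so $x(t)\to+\infty$. Likewise $x(t)\to-\infty$ at the left end. Hence $\Gamma_1+\Gamma_2=\R^2$, and the translation solution is entire.

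Finally, if both generators diverge at both ends, no open arc contains $A_0(\R)$ or $B_0(\R)$ properly, and Theorem \ref{glo} gives uniqueness. Otherwise, by monotonicity, some generator has a finite limit at an end. The free slope in the above continuation then gives infinitely many solutions.
\end{proof}

For classical solutions we obtain an equally explicit criterion.

\begin{cor}
Let $a\in C^{k+1}(\R)$ and $b\in C^k(\R)$, $k=1,\dots,\infty,\omega$, with $a''>0$ and $a'(\R)=\R$. Then (\ref{cau}) has a solution in $C^2(\R^2)$ if and only if
\begin{equation}\label{ine}
\frac{b'(v)-1}{a''(v)}<\frac{b'(u)+1}{a''(u)}\qquad\text{for all }u,v\in\R.
\end{equation}
This solution is $C^{k+1}$, and it is the only entire generalized solution.
\end{cor}

\begin{proof}
Inequality (\ref{ine}) says that $[A_0'(u),B_0'(v)]>0$, which always holds for $u=v$. So it is necessary, by Theorem \ref{glo} and Remark \ref{reg}. Conversely, any $c$ between the supremum of the left side and the infimum of the right side satisfies (M). By Theorem \ref{ent} there is a unique entire generalized solution, with arcs $A_0(\R)$ and $B_0(\R)$. It is $C^{k+1}$ by Remark \ref{reg}.
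\end{proof}

\begin{eje}
The data $a=s^2/2$, $b=m\sin s$ have a local analytic solution for every $m\in\R$. They have an entire generalized solution exactly when $|m|\le1$, and it is classical exactly when $|m|<1$.
\end{eje}

\end{document}
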